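\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\PP{\mathbf{P}}
\def\hh{\mathbf{h}}
\def\dd{\mathbf{d}}
\def\vv{\mathbf{v}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Photoacoustic tomography in attenuating media without visibility:\\ how many logarithms are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the initial pressure for the damped wave equation from partial boundary data, with no visibility or foliation condition. We prove a conditional stability estimate for every observation time $T$ larger than the optimal time $T_0$. Its modulus is an iterated logarithm. The number of logarithms is at most $\log_2\frac{1}{T-T_0}+O(1)$ as $T\downarrow T_0$, and it is one beyond an explicit time. We then show that the iteration cannot be avoided. For constant sound speed, a convex domain with two flat faces and a generic smooth damping, the least possible number of logarithms is exactly $\lceil\log_2\frac{T}{T-T_0}\rceil$, except possibly at the jumps of this function. In particular, ordinary logarithmic stability fails there for all $T_0<T<2T_0$, although uniqueness holds.
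\end{abstract}

\section{Introduction}

In photoacoustic tomography one seeks the initial pressure $f$ of an acoustic wave from its values on a set of detectors $\Gamma$ during a time $T$. Nothing can be learned about points farther than $T$ from $\Gamma$, so $T$ has to be at least the largest travel time $T_0$ from the region of interest to the detectors. Without attenuation, Stefanov and Uhlmann \cite{SU} proved uniqueness for $T>T_0$ in strictly convex domains. They extend the wave evenly in time and apply Tataru's unique continuation theorem \cite{T}. A damping term $a(x)\partial_t$ obstructs this argument, because the reflected wave solves an equation with a coefficient that jumps at $t=0$.

For the damped equation with complete data, Homan \cite{H} obtained uniqueness for $T>2T_0$. Acosta and Palacios \cite{AP} reached $T_0$ under the assumption that the distance to the boundary defines a strictly convex foliation. Convex foliations also give conditional H\"older estimates \cite{St}. For partial data, Lipschitz stability was derived in \cite{H,HaN} assuming both injectivity and the visibility of all singularities. The work closest to ours is that of Palacios \cite{P}, whose main theorem asserts injectivity and Lipschitz stability for strictly convex $\Gamma$ under the visibility condition alone. That condition may require a time much longer than $T_0$. For small detectors or trapping media it may hold for no time at all. The optimality of this time is left open in \cite{P}.

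Here we treat the whole range $T>T_0$, in both geometries of \cite{P}, and ask how stable the problem is. Tataru's theorem holds with a logarithmic modulus, by Bosi, Kurylev and Lassas \cite{BKL} and Laurent and L\'eautaud \cite{LL}. The natural conjecture is therefore a logarithmic estimate for every $T>T_0$. We show that this is false and find its replacement. An estimate with finitely many iterated logarithms always holds (Theorems \ref{thm:main} and \ref{thm:convex}). Each halving of $T-T_0$ costs one more logarithm, and there are media in which every one of them is needed (Theorem \ref{thm:sharp}).

The upper bounds come from a layer stripping that alternates Tataru's theorem with a classical Carleman estimate across $t=0$. This alternation appears in \cite{SU2,AP}, and the use of Carleman estimates at the initial time goes back to \cite{BK}. We need no convexity of the layers, because the first step confines the unknown part of the wave to a wedge with its edge on $t=0$, and such a wedge can always be touched by a pseudoconvex surface. The lower bounds use a mechanism familiar from homogenization and convex integration, namely that the product of two fast oscillations has a slow part. A small fast oscillation of $a$ lets an invisible high frequency source cancel the signal leaked by a source of much lower frequency.

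\section{Inverse problem and main results}\label{sec:IP}

Let $\Omega\subset\RR^n$, $n\ge2$, be open and connected with smooth boundary, and let $\Gamma\subset\partial\Omega$ be nonempty, bounded and relatively open. The sound speed $c$ is smooth, lies between two positive constants and equals $1$ outside $\Omega$. The damping $a\ge0$ is smooth with compact support in $\overline\Omega$. The pressure solves
\begin{equation}\label{PAT}
\square_au:=u_{tt}+au_t-c^2\Delta u=0\ \text{ in }(0,\infty)\times U,\qquad (u,u_t)|_{t=0}=(f,-af),
\end{equation}
and we observe $\Lambda_af:=u|_{(0,T)\times\Gamma}$. We consider three settings.
\begin{itemize}
\item[(R)] \emph{Partially reflecting boundary.} $U=\Omega$, possibly unbounded, and $\partial_\nu u+\lambda u_t=0$ on $\partial\Omega$, where $0\le\lambda\in C_0^\infty(\partial\Omega)$. The set $\Gamma$ is arbitrary.
\item[(C)] \emph{Transparent boundary, complete data.} $U=\RR^n$, $\Omega$ is bounded and $\Gamma=\partial\Omega$.
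\item[(P)] \emph{Transparent boundary, partial data.} $U=\RR^n$, $\Omega$ is bounded, and the tangent hyperplane at each $p\in\Gamma$ meets $\overline\Omega$ only at $p$. This holds if $\Omega$ is convex and $\Gamma$ is strictly convex.
\end{itemize}
The source $f$ belongs to $H^1_0(\Omega_0)$, where $\Omega_0\Subset\Omega$ is a smooth subdomain. In setting (C) we also allow $\Omega_0=\Omega$. Let $\dist$ be the distance for the metric $c^{-2}dx^2$ along curves in $\overline U$, and put
\[
K:=\overline\Omega_0,\qquad d(x):=\dist(x,\Gamma),\qquad T_0:=\max_Kd .
\]
Let $T_*\in[0,\infty]$ be the largest distance from a point of $\partial\Omega_0$ to $\Gamma$ along curves in $\overline U\setminus\Omega_0$. We write $\|\Lambda_af\|$ for the norm in $L^2((0,T)\times\Gamma)$, and set $\ell_1(r):=\log(e+r)$, $\ell_{N+1}:=\ell_1\circ\ell_N$.

\begin{definition}
The problem is \emph{stable with $N$ logarithms} if there are $s\ge1$ and $C,\alpha>0$ such that
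\begin{equation}\label{stab}
\|f\|_{L^2}\le C\,\ell_N\big(1/\|\Lambda_af\|\big)^{-\alpha}\qquad\text{for all } f\in H^s_0(\Omega_0)\text{ with }\|f\|_{H^s}\le1 .
\end{equation}
We denote by $N(T)\in\{1,2,\dots,\infty\}$ the least such $N$.
\end{definition}

The right-hand side is read as $0$ if $\Lambda_af=0$, so \eqref{stab} includes injectivity. The function $N(T)$ is nonincreasing, and it is infinite for $T<T_0$ by finite speed of propagation. All our upper bounds hold with $s=1$.

\begin{theorem}\label{thm:main}
In each of the settings {\rm(R), (C), (P)}, and for every $T>T_0$, the map $\Lambda_a$ is injective on $H^1_0(\Omega_0)$ and $N(T)<\infty$. There is $N_0$, independent of $a$ and $T$, such that
\begin{equation}\label{count}
N(T)\le \log_2\frac1{T-T_0}+N_0\qquad\text{for }T_0<T\le T_0+1 .
\end{equation}
Moreover, $N(T)=1$ for $T>T_0+\max\{T_0,T_*\}$. If $\Omega_0=\Omega$ in setting {\rm(C)}, this means $T>2T_0$.
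\end{theorem}

\begin{theorem}\label{thm:convex}
In setting {\rm(C)}, let $c\equiv1$ and let $\Omega$ be convex. If $(1-2^{-N})T>T_0$, then $N(T)\le N$.
\end{theorem}

For the converse we write $x=(x',x_n)$. Given a compact set $A$, let $\mathcal A$ be the set of nonnegative functions in $C^\infty(\RR^n)$ supported in $A$. It is a complete metric space for the $C^\infty$ topology.

\begin{theorem}\label{thm:sharp}
Let $c\equiv1$ and $0<\beta\le L$. In any of the three settings, suppose that
\[
\mathcal Z:=\{|x'|<4L,\ |x_n|<L\}\subset\Omega,\qquad \{|x'|<2\beta,\ |x_n|<\beta\}\subset\Omega_0,\qquad \mathcal Z\subset A\subset\overline\Omega .
\]
Then for all $a$ in a dense $G_\delta$ subset of $\mathcal A$ and all $N\geq1$,
\[
N(T)>N\qquad\text{whenever}\quad(2^N-1)(T-L)<\beta .
\]
\end{theorem}

Theorems \ref{thm:convex} and \ref{thm:sharp}, with $\beta=L$, determine the number of logarithms.

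\begin{corollary}\label{cor}
In setting {\rm(C)}, let $c\equiv1$ and let $\Omega_0=\Omega$ be convex with $\mathcal Z\subset\Omega\subset\{|x_n|<L\}$, so that $T_0=L$. For all $a$ in a dense $G_\delta$ subset of $\mathcal A$,
\[
N(T)=\Big\lceil\log_2\frac{T}{T-T_0}\Big\rceil
\]
for every $T>T_0$ at which the logarithm is not an integer.
\end{corollary}

Thus one logarithm suffices for $T>2T_0$, exactly two are needed for $\frac43T_0<T<2T_0$, exactly three for $\frac87T_0<T<\frac43T_0$, and so on. The damping can be arbitrarily small in $C^\infty$. The bound \eqref{count} is also sharp, up to $N_0$, for partial data. To see this, apply Theorem \ref{thm:sharp} in setting (R) with $\Omega=\{|x_n|<L\}$, $\Gamma=\partial\Omega\cap\{|x'|<4L\}$ and $0\in\Omega_0\Subset\mathcal Z$. Strict convexity does not restore logarithmic stability, since Theorem \ref{thm:sharp} applies to flat ellipsoids. We do not determine the best exponent $\alpha$, nor the value of $N(T)$ at the jumps in Corollary \ref{cor}.

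In comparison with \cite[Theorem 2]{P}, Theorem \ref{thm:main} drops visibility, and in settings (R) and (C) it drops convexity too. In setting (P) we use a global convexity assumption on $\Gamma$, as in the undamped result of \cite{SU}. When visibility does hold, the injectivity in Theorem \ref{thm:main} is the hypothesis under which \cite{H,HaN} obtain Lipschitz stability.

The theorem in \cite{P} is stated for arbitrary pairs of Cauchy data. At the times considered here the photoacoustic form $(f,-af)$ is needed, even if every geodesic reaches $\Gamma$ in one of its two directions before time $T$. For example, let $\Omega$ be the unit ball, $c\equiv1$ and $T=5/4$. A wave whose Cauchy data at $t=1/2$ are supported in $|x|\le1/8$ stays in $|x|\le7/8$ for $0\le t\le T$.

\section{Preliminaries and organization of the paper}

Let $\|f\|_{H^1}\le1$, and put $w(t):=\int_0^tu(t')\,dt'$ for $t\ge0$ and $w(t):=0$ for $t<0$. By \eqref{PAT}, $w$ solves $\square_aw=0$ for $t>0$ with Cauchy data $(0,f)$, so that
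\[
\square_aw=\delta(t)f\quad\text{in }\RR\times U.
\]
In setting (R) it satisfies the same boundary condition as $u$. The odd extension $W(t):=w(t)-w(-t)$ is bounded in $H^2_{loc}(\RR\times U)$, by the energy estimate for $u$ and interior elliptic regularity. It satisfies
\begin{equation}\label{odd}
|\square_0W|\le\|a\|_{L^\infty}|W_t|,\qquad W_t|_{t=0}=f .
\end{equation}

Spatial gradients, Hessians and lengths in geometric statements refer to $c^{-2}dx^2$. We call a smooth function $\phi(t,x)$ \emph{timelike} at a point if $|\phi_t|<|\nabla\phi|$ there. A function is \emph{Gevrey-$\sigma$} if its derivatives of order $j$ are bounded by $C^{j+1}j!^\sigma$. Cutoffs in this class exist for all $\sigma>1$.

We use two known local estimates. In both, $O\subset\RR^{1+n}$ is an open ball centered at $q_0$, and $\phi\in C^\infty(\overline O)$ is timelike in $\overline O$. The first is the low frequency form of Tataru's theorem.

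\begin{theorem}[{\cite[Lemma 2.6]{BKL}, \cite[Lemma 2.3]{DLLO}}]\label{thm:low}
Let $0\le\vartheta\le1$ be a Gevrey-$3$ function on $\RR^{1+n}$, equal to $1$ on the unit ball and supported in the ball of radius $2$. There is $\delta>0$ such that, for every $q_1$ close enough to $q_0$ and every $C_1>0$, there is $C$ with the following property. If $\sigma\ge1$, $\supp v\subset\{\phi\le\phi(q_1)\}$, $\|v\|_{H^1(O)}\le C_1$ and $\|\square_av\|_{L^2(O)}\le C_1e^{-\sigma}$, then
\[
\big\|\mathbf 1_{\{|D_t|\le\sigma/C\}}\big(\vartheta((\cdot-q_1)/\delta)\,v\big)\big\|_{L^2}\le C\exp(-\sigma^{1/3}/C).
\]
\end{theorem}

The version in \cite{DLLO} allows the term $a\partial_t$, which has no effect on the radius $\delta$. That $\delta$ can be taken independent of $q_1$ is \cite[Proposition 2.4]{BKL}.

\begin{theorem}[{\cite[Chapter 28]{Ho}, \cite{Ba}}]\label{thm:holder}
Suppose that $\frac{d^2}{dt^2}\phi(t,\gamma(t))>0$ at $q_0$ for every unit speed geodesic $\gamma$ whose graph passes through $q_0$. There are a compact set $O_+\subset O\cap\{\phi>\phi(q_0)\}$, a neighborhood $V$ of $q_0$, and constants $C>0$, $0<\theta<1$ such that
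\[
\|W\|_{L^2(V)}\le C\|W\|_{H^1(O_+)}^\theta\|W\|_{H^1(O)}^{1-\theta}
\]
for all $W\in H^2(O)$ satisfying the inequality in \eqref{odd}.
\end{theorem}

Indeed, the level surface is noncharacteristic and pseudoconvex, hence strongly pseudoconvex. H\"ormander's Carleman estimate for $\square_0$ absorbs bounded first order terms. Applied to a cutoff of $W$, it bounds $\|W\|_{L^2(V)}$ by $Ce^{C\sigma}\|W\|_{H^1(O_+)}+Ce^{-\sigma/C}\|W\|_{H^1(O)}$ for all large $\sigma$, and one optimizes in $\sigma$.

In Section \ref{sec:prop} we propagate smallness from the detectors into a cone, at the cost of a single logarithm. In Section \ref{sec:stab} we cross $t=0$ and count the layers. Section \ref{sec:sharp} contains the proof of Theorem \ref{thm:sharp} and is independent of the two sections before it.

\section{Propagation of smallness}\label{sec:prop}

Fix $0\le r<T$, the depth to which $f$ has already been estimated, and set
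\[
\varepsilon_r(f):=\|\Lambda_af\|+\|f\|_{L^2(\{d<r\})} .
\]
We consider all triples $(f,\mu,h)$ with $\|f\|_{H^1}\le1$, $\mu\ge1$, $\varepsilon_r(f)\le e^{-\mu}$ and $0<h<1$. A quantity depending on such a triple is \emph{small} if there are $C,\alpha,h_0>0$ such that it is at most $C\exp(-\mu^\alpha)$ whenever $h<h_0$. Finite sums and positive powers of small quantities are small, so smallness survives interpolation with bounded norms.

Let $\rho$ be a Gevrey-$2$ function supported in $[0,1]$ with integral $1$. Put $\rho_h(t):=h^{-1}\rho(t/h)$ and
\[
v:=e^{-C_0/h}\rho_h*_tw,\qquad\text{so that}\qquad\square_av=e^{-C_0/h}\rho_h(t)f .
\]
Since $(C/h)^j\le j!\,e^{C/h}$, we can fix $C_0$ so that $\partial_t^jv(t)$ and $\partial_t^j\square_av(t)$ are bounded by $Cj!^3$ in $H^1(U)$ for $t\le T$. We apply elliptic regularity twice, using $\partial_\nu v=-\lambda v_t$ in setting (R). On bounded open subsets $U'$ of $U$ this gives
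\begin{equation}\label{gevrey}
\sup_{t\le T}\|\partial_t^jv(t)\|_{H^3(U')}\le C^{j+1}j!^3,\qquad j\ge0 .
\end{equation}
The trace of $v$ is small in $L^2((-\infty,T)\times\Gamma)$. Also, $\square_av$ is small in $L^2$ near each point of the open set
\[
\mathcal R:=\{(t,x)\in(-\infty,T)\times U:\ t\ne0,\ \text{or }d(x)<r,\ \text{or }x\notin K\}.
\]
A point of $(-\infty,T)\times U$ is \emph{good} if $v$ is small in $L^2$ on a fixed neighborhood of it. By \eqref{gevrey}, $v$ is then small in $H^2$ on a smaller neighborhood. The good points form an open set containing $\{t<0\}$.

\subsection{Propagation in the interior}

Because of the Gevrey bounds, the next step can be repeated any finite number of times without losing a logarithm.

\begin{lemma}\label{lem:local}
Let $\phi$ be timelike at $q_0\in\mathcal R$. If all points of $\{\phi>\phi(q_0)\}$ near $q_0$ are good, then $q_0$ is good.
\end{lemma}

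\begin{proof}
Let $O$ be a sufficiently small ball centered at $q_0$. In Theorem \ref{thm:low} choose $q_1$ with $|q_1-q_0|<\delta/2$ and $\phi(q_1)>\phi(q_0)$. Let $\chi$ be a Gevrey-$3$ cutoff equal to $1$ near $\overline O\cap\{\phi\le\phi(q_0)\}$ and to $0$ on $\overline O\cap\{\phi\ge\phi(q_1)\}$. The compact set $\overline O\cap\supp d\chi$ consists of good points. Hence $\|\square_a(\chi v)\|_{L^2(O)}\le Ce^{-\sigma}$, with $\sigma=\mu^\alpha$ for some $\alpha>0$.

Theorem \ref{thm:low} shows that the part of $\tilde v:=\vartheta((\cdot-q_1)/\delta)\chi v$ with time frequencies below $\sigma/C$ is small. Since $\|\partial_t^j\tilde v\|_{L^2}\le C^{j+1}j!^3$, the remaining part has norm at most $\inf_jC^{j+1}j!^3\sigma^{-j}\le C'\exp(-\sigma^{1/3}/C')$, which is also small. Finally, $\tilde v=v$ near $q_0$.
\end{proof}

The proof used only the smallness of $\square_av$ near $q_0$ and the bounds \eqref{gevrey} with $H^2$ in place of $H^3$. We globalize it by the sweeping argument of \cite{Le,LL}.

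\begin{lemma}\label{lem:triangle}
Let $\gamma:[0,l]\to U$ be a smooth embedded curve with $|\dot\gamma|<1$, and suppose that
\[
\triangle:=\{(t,\gamma(\sigma)):0\le\sigma\le l,\ |t-t_0|\le l-\sigma\}\subset\mathcal R .
\]
If the points of $\triangle$ with $\sigma=0$ are good, then $(t_0,\gamma(l))$ is good.
\end{lemma}

\begin{proof}
Extend $\gamma$ slightly and take tubular coordinates $(\sigma,y)$ in which the curve is $\{y=0\}$ and is orthogonal to the level sets of $\sigma$. As $|\dot\gamma|<1$, every covector near the curve satisfies $|\xi|\ge|\xi_\sigma|$. For $\eta>0$ put
\[
G(t,y):=l+2\eta-\sqrt{\eta^2+(t-t_0)^2+|y|^2/\eta^2},\qquad D:=\{0\le\sigma\le G(t,y)\}.
\]
The compact set $D$ contains $(t_0,\gamma(l))$ and tends to $\triangle$ as $\eta\to0$. For small $\eta$ we thus have $D\subset\mathcal R$, and $D\cap\{\sigma=0\}$ is good. If $D$ contains points that are not good, let $q_0$ minimize $\sigma/G$ among them, with minimum $\theta\in(0,1]$. The function $\phi=\theta G-\sigma$ satisfies $|\phi_t|<1\le|\nabla\phi|$, and the points near $q_0$ where $\phi>0$ are good. This contradicts Lemma \ref{lem:local}.
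\end{proof}

For $x\in U\setminus K$, let $\tau(x)\in[0,T]$ be the largest number such that $(-\infty,\tau(x))\times\{x\}$ is good. Let $\dist_K$ be the distance along curves in $U\setminus K$. Lemma \ref{lem:triangle} gives
\begin{equation}\label{lip}
|\tau(x)-\tau(y)|\le\dist_K(x,y).
\end{equation}

\subsection{Propagation from the detectors}

\begin{lemma}\label{lem:start}
Let $p\in\Gamma$ and $T'<T$. There are points $x\in U\setminus K$ arbitrarily close to $p$ with $\tau(x)>T'$. In setting {\rm(C)}, $\tau=T$ outside $\overline\Omega$.
\end{lemma}

\begin{proof}
\emph{Partially reflecting boundary.} By \eqref{gevrey} and interpolation, the trace of $v$ near $p$ is small in $H^3_tH^{3/2}_x$. Hence $\partial_\nu v=-\lambda v_t$ is small in $H^2_tH^{1/2}_x$. Cut off these Cauchy data near $p$ and lift them to the exterior of $\Omega$ by a time-independent right inverse of the trace map $H^2\to H^{3/2}\times H^{1/2}$. This extends $v$ across $\partial\Omega$ near $p$. The extended function satisfies \eqref{gevrey} with $H^2$ in place of $H^3$, and it is small in $H^2$ outside $\Omega$. Its Cauchy data have no jump, so $\square_av$ is small in $L^2$. The proof of Lemma \ref{lem:local}, with $\phi$ a defining function of $\partial\Omega$, shows that $v$ is small near $(t,p)$ for all $t<T$. Compactness of $[0,T']$ gives the claim.

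\emph{Transparent boundary.} We adapt the exterior argument of \cite{FPR,SU}. Let $d_E$ be the Euclidean distance along curves in $E:=\RR^n\setminus\Omega$. We claim that
\begin{equation}\label{ext}
\tau(x)\ge\min\Big\{T,\ \inf_{y\in\partial\Omega\setminus\Gamma}\big(\tau(y)+d_E(x,y)\big)\Big\},\qquad x\notin\overline\Omega .
\end{equation}
Let $t_0$ be less than the right-hand side. Every point of the compact set
\[
\{(t,y)\in[0,T)\times\partial\Omega:\ t\le t_0-d_E(x,y)\}
\]
is good or has $y\in\Gamma$. So there is a cutoff $\chi$, equal to $1$ near this set, such that $\chi v|_{\RR\times\partial\Omega}$ is small in $L^2$. Solve the free wave equation in $E$ with these Dirichlet data and zero initial data. The solution is small in $L^2$, since it depends continuously on the $L^2$ norm of the boundary data \cite{LLT}. It equals $v$ near $(t_0,x)$ by finite speed of propagation in $E$ \cite[Proposition 2]{FPR}. This proves \eqref{ext} and settles setting (C).

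In setting (P) we have $E\subset U\setminus K$. By \eqref{lip}, $\tau$ is continuous on $E$, so \eqref{ext} also holds at $x=p$. Suppose that $\tau(p)<T$. By compactness there is $y\in\partial\Omega\setminus\Gamma$ with
\[
d_E(p,y)\le\tau(p)-\tau(y)\le\dist_K(p,y).
\]
A shortest curve from $p$ to $y$ in $E$ is then minimizing in the open set $\RR^n\setminus K$, so it is a geodesic. Since $c=1$ and $\nabla c=0$ on $E$, it is a straight segment. But $y$ lies strictly on the inner side of the tangent hyperplane at $p$, so this segment enters $\Omega$. This contradiction gives $\tau(p)=T$.
\end{proof}

\begin{proposition}\label{prop:cone}
Every point $(t,x)\in\RR\times U$ with $d(x)-r<t<T-d(x)$ is good.
\end{proposition}

\begin{proof}
Choose $l$ with $d(x)<l<\min\{T-t,\,t+r\}$. Lemma \ref{lem:start} provides a point $y\neq x$ with
\[
\tau(y)>t+l,\qquad\dist(y,x)<l,\qquad d(y)<t+r-l .
\]
Join $y$ to $x$ by a smooth embedded curve $\gamma:[0,l]\to U$ with $|\dot\gamma|<1$, and form the triangle $\triangle$ with $t_0=t$. If $(0,\gamma(\sigma))\in\triangle$, then $\sigma\le l-|t|$, and so $d(\gamma(\sigma))\le d(y)+\sigma<r$. Thus $\triangle\subset\mathcal R$, and Lemma \ref{lem:triangle} applies.
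\end{proof}

\section{Uniqueness and stability}\label{sec:stab}

\subsection{Crossing the initial time}

We keep $r$ and the pairs $(f,\mu)$ of the previous section. A point of $(-T,T)\times U$ is \emph{controlled} if $\|W\|_{L^2(V)}\le C\mu^{-\alpha}$ for a fixed neighborhood $V$ and fixed $C,\alpha>0$. By interpolation, a bound of the same form then holds in $H^{7/4}$ on a smaller neighborhood. In particular, if $(0,x_0)$ is controlled, the trace theorem and \eqref{odd} give such a bound for $f$ in $L^2$ near $x_0$.

If $(t,x)$ is good and $t\ge0$, then $(\pm t,x)$ are controlled. Indeed, $w_t$ is bounded in $L^2$, so
\[
\|w\|_{L^2(V)}\le Ch+e^{C_0/h}\|v\|_{L^2(V)}\le Ch+C\exp(C_0/h-\mu^\alpha),
\]
and for large $\mu$ we take $h=\mu^{-\alpha/2}$. This is the only place where a logarithm is lost.

\begin{lemma}\label{lem:barrier}
Let $x_0\in K$, $0<t_1\le(T-r)/2$ and $0<\kappa\le1/(8t_1)$. Let $B$ be a compact neighborhood of $x_0$, contained in $\Omega$ unless we are in setting {\rm(C)}. Suppose that $\zeta$ is smooth near $B$ and
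\begin{gather*}
\zeta(x_0)=d(x_0),\qquad |\nabla\zeta|\ge\tfrac12\ \text{ and }\ \nabla^2\zeta<2\kappa\ \text{ on }B,\\
\zeta\ge d\ \text{ on }B\cap\overline\Omega,\qquad\zeta\ge d+t_1\ \text{ on }\partial B\cap\overline\Omega .
\end{gather*}
If $d(x_0)<r+t_1-\kappa t_1^2$, then $(0,x_0)$ is controlled.
\end{lemma}

\begin{proof}
Suppose not. Let $q_0=(t,x)$ maximize $\phi:=\kappa t^2-\zeta(x)$ over the compact set of uncontrolled points of $[-t_1,t_1]\times B$. We have $x\in\overline\Omega$, using Lemma \ref{lem:start} in setting (C). We also have $d(x)\ge r+|t|$. Otherwise $|t|+d(x)<r+2t_1\le T$, and $(|t|,x)$ would be good by Proposition \ref{prop:cone}. The inequality $\phi(q_0)\ge\phi(0,x_0)$ now gives
\[
(\zeta-d)(x)+\big(|t|-\kappa t^2\big)\le d(x_0)-r<t_1-\kappa t_1^2 .
\]
Both terms on the left are nonnegative. Hence $|t|<t_1$ and $x\notin\partial B$, so all points near $q_0$ with $\phi>\phi(q_0)$ are controlled. At $q_0$ we have $|\phi_t|\le\frac14<|\nabla\phi|$. Along unit speed geodesics,
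\[
\tfrac{d^2}{dt^2}\phi(t,\gamma(t))=2\kappa-\nabla^2\zeta(\dot\gamma,\dot\gamma)>0 .
\]
By Theorem \ref{thm:holder}, $q_0$ is controlled, which is a contradiction.
\end{proof}

Write $r\to r'$ if there are $C,\alpha>0$ such that
\[
\varepsilon_{r'}(f)\le C\,\ell_1\big(1/\varepsilon_r(f)\big)^{-\alpha}\qquad\text{whenever }\|f\|_{H^1}\le1 .
\]
By compactness, this holds if $(0,x_0)$ is controlled for every $x_0\in K$ with $d(x_0)\le r'$. Note that $\varepsilon_0(f)=\|\Lambda_af\|$ and that $\ell_1(\ell_j^\alpha/C)\ge\ell_{j+1}/C'$. Consequently,
\begin{equation}\label{chain}
0=r_0\to r_1\to\dots\to r_N\ \text{ with } r_N>T_0\quad\text{implies \eqref{stab} with }s=1 .
\end{equation}

\subsection{General media (Proof of Theorem \ref{thm:main})}

Fix $0<\delta\le1/4$, small compared with the injectivity radius near $K$. If $\Omega_0\Subset\Omega$, we also take it small compared with $\dist(K,\partial\Omega)$. If $\Omega_0=\Omega$, we require the signed distance to $\partial\Omega$ to be smooth within $4\delta$ of $\partial\Omega$.

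For $x_0\in K$, let $B$ be the closed ball of radius $\delta$ about $x_0$. If $d(x_0)>2\delta$, choose $y$ with $\dist(x_0,y)=2\delta$ and $d(y)=d(x_0)-2\delta$, and put $\zeta_0:=d(y)+\dist(y,\cdot)$. The remaining case occurs only for $\Omega_0=\Omega$, and then we let $\zeta_0$ be the signed distance, positive in $\Omega$. In both cases $\zeta_0(x_0)=d(x_0)$ and $\zeta_0\ge d$ on $B\cap\overline\Omega$. On $B$ we have $|\nabla\zeta_0|=1$, and $\nabla^2\zeta_0$ is bounded uniformly in $x_0$. Therefore
\[
\zeta:=\zeta_0+\dist(x_0,\cdot)^2
\]
satisfies the hypotheses of Lemma \ref{lem:barrier}, with a constant $\kappa$ independent of $x_0,a,r,T$, provided that $t_1\le t_*:=\min\{\delta^2,1/(8\kappa)\}$. It follows that
\[
r\to r+t_1-2\kappa t_1^2,\qquad t_1=\min\{t_*,(T-r)/2\}.
\]

Iterate this step from $r_0=0$, and put $e_j:=T-r_j>0$. While $e_j\ge2t_*$, each step decreases $e_j$ by at least $3t_*/4$. From then on,
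\[
e_{j+1}=\tfrac12e_j(1+\kappa e_j)\le\tfrac58e_j .
\]
The product of the factors $1+\kappa e_j$ is thus bounded. Hence $e_j\le C2^{-j}$, with $C$ independent of $a$ and of $T\le T_0+1$. By \eqref{chain}, $N(T)\le N$ as soon as $C2^{-N}<T-T_0$. This proves \eqref{count}. Injectivity and $N(T)<\infty$ follow for all $T>T_0$ by monotonicity in $T$.

Finally, let $T>T_0+\max\{T_0,T_*\}$. Take $r=0$ and
\[
T_0<t_1<t_2<T-\max\{T_0,T_*\}.
\]
Let $K'$ be a sufficiently small compact neighborhood of $K$. The set $[t_1,t_2]\times K'$ is good by Proposition \ref{prop:cone}. The set $[0,t_2]\times(K'\setminus K)$ is good by Lemma \ref{lem:start} and \eqref{lip}. Choose $\chi=\chi_1(t)\chi_2(x)$ with $\chi_1=1$ for $t\le t_1$, $\chi_1=0$ for $t\ge t_2$, $\chi_2=1$ near $K$ and $\supp\chi_2\subset K'$. All points of $\supp d\chi\cap\{t\ge0\}$ are controlled. The energy estimate for $\chi w$, taken backward from $t_2$ to $0$, gives
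\[
\|f\|_{L^2}\le C\big\|[\square_a,\chi]w\big\|_{L^2((0,t_2)\times U)}\le C\mu^{-\alpha}.
\]
Hence $N(T)=1$. \qed

\subsection{Convex domains (Proof of Theorem \ref{thm:convex})}

Let $B$ be a closed ball containing $\overline\Omega$ in its interior. Given $x_0\in K$, let $\zeta_0$ be the affine function that measures the signed distance from the tangent hyperplane at a boundary point nearest to $x_0$. Then $\zeta_0(x_0)=d(x_0)$, and $\zeta_0\ge d$ on $\overline\Omega$ by convexity. For every sufficiently small $\kappa>0$, Lemma \ref{lem:barrier} applies with
\[
\zeta=\zeta_0+\tfrac\kappa2|x-x_0|^2,\qquad t_1=(T-r)/2 .
\]
Thus $r\to r'$ for every $r'<(T+r)/2$. In $N$ steps we reach any depth less than $(1-2^{-N})T$, and \eqref{chain} concludes the proof. \qed

\section{Optimality of the number of logarithms}\label{sec:sharp}

In this section $c\equiv1$, and until the last step all waves are defined on $\RR^n$. A photoacoustic wave is the time derivative of a solution with Cauchy data $(0,f)$. We start from data of this form that oscillate in $x_1$, so that the wave travels almost horizontally. Removing its small vertical leak creates a small first component in the Cauchy data. We cancel that component by another horizontal wave of much higher frequency, and repeat.

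Fix an even integer $s\ge2$, an integer $m\ge s$ and $\epsilon>0$. Put
\[
\cH:=H^{s+1}\times H^s,\qquad\PP:=\begin{pmatrix}0&I\\ \Delta&-a\end{pmatrix},\qquad Z_\sigma:=\{|x'|\le2\sigma,\ |x_n|\le\sigma\},
\]
and let $\Pi_1,\Pi_2$ be the projections onto the two components. For a function space $X$ and $\frac12\le r\le1$ define
\[
[g]_{X,r}:=\sum_{j\ge0}\frac{r^j}{j!^3}\|\partial_{x_n}^jg\|_X,\qquad[g]_X:=[g]_{X,1}.
\]
These norms are finite for compactly supported Gevrey-$2$ functions. The Leibniz rule and a comparison of the weights give
\begin{equation}\label{norms}
[bg]_{H^s,r}\le C[b]_{C^s}[g]_{H^s,r},\qquad[\partial_{x_n}g]_{X,r'}\le C(r-r')^{-3}[g]_{X,r}\quad(r'<r).
\end{equation}
We assume that $a$ is smooth on $\RR^n$ with bounded derivatives and that $[a]_{C^s}\le A_0$. The free wave group commutes with $\partial_{x_n}$, and the damping is a bounded perturbation by \eqref{norms}. So $e^{t\PP}$ is bounded for $|t|\le T+1$, both on $\cH$ and for the norms $[\cdot]_{\cH,r}$.

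Constants $C$, and the meaning of ``$M$ large'', may depend on $n,s,m,\epsilon,T,A_0$. Exponents hidden in $M^{O(1)}$ and $M^{O(M)}$ depend only on $s$ and $m$.

\subsection{Confinement of high frequency waves}

\begin{lemma}\label{lem:conf}
If $\hh\in C_0^\infty\times C_0^\infty$ is supported in $\{|x_n|\le\sigma\}$, then for $j\ge1$ and $|t|\le T+1$,
\[
\|\partial_t^je^{t\PP}\hh\|_{\cH(|x_n|>\sigma+\epsilon)}\le(Cj^4)^j[\hh]_{\cH}.
\]
\end{lemma}

\begin{proof}
Let $v$ be the solution with data $\hh$. Let $\eta(x_n)$ be Gevrey-$2$, equal to $0$ for $|x_n|\le\sigma$ and to $1$ for $|x_n|\ge\sigma+\epsilon$. Put $v_i:=\eta^{2i}\partial_t^iv$ and $\vv_i:=(v_i,\partial_tv_i)$. For $i\ge1$ we have $\vv_i(0)=0$ and
\[
\square_av_i=-4i\,\partial_{x_n}\big(\eta\eta'\,\partial_tv_{i-1}\big)+2i\big(\eta\eta''+(2i-1)\eta'^2\big)\partial_tv_{i-1}.
\]
With $r_i=1-i/(2j)$, Duhamel's formula and \eqref{norms} give
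\[
\sup_t\,[\vv_i(t)]_{\cH,r_i}\le Cj^4\sup_t\,[\vv_{i-1}(t)]_{\cH,r_{i-1}},\qquad1\le i\le j.
\]
Combining these $j$ inequalities proves the lemma.
\end{proof}

For a large integer $M$ there is a real function $\omega$ supported in $[-M^{-8},M^{-8}]$ such that
\[
\|\omega\|_{W^{s+2m+6,1}}\le M^{O(1)},\qquad\int\omega(t)\pi(t)\,dt=\pi(0)\quad\text{for polynomials }\pi\text{ of degree}<M^2 .
\]
To construct it, let $P_j$ be the orthonormal Legendre polynomials. The function $\mathbf 1_{[-1,1]}\sum_{j<M^2}P_j(0)P_j$ has the required moments. Its supremum and total variation are $M^{O(1)}$, since $|P_j|\le\sqrt{j+1}$ and $|P_j'|\le j^2\sqrt{j+1}$ on $[-1,1]$. Convolve $s+2m+7$ copies of it and rescale.

We define a low-pass filter in time by
\[
S:=\int\omega(t)\,e^{t\PP}\,dt .
\]
It has norm $M^{O(1)}$ for both $\|\cdot\|_{\cH}$ and $[\cdot]_{\cH}$, and it enlarges supports by at most $M^{-8}$. For $\hh$ as in Lemma \ref{lem:conf}, $0\le t\le T$ and $M$ large, Taylor's formula of order $j=M^2$ gives
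\begin{equation}\label{conf}
\|e^{t\PP}(I-S)\hh\|_{\cH(|x_n|>\sigma+\epsilon)}\le\|\omega\|_{L^1}\frac{(CM^{-8}j^4)^j}{j!}[\hh]_{\cH}\le e^{-M^2}[\hh]_{\cH}.
\end{equation}

\subsection{Confined waves with a prescribed first component}

Suppose now that, for some $k\ge1$,
\begin{equation}\label{osc}
a=b+k^{-m}\cos(kx_1)+\tilde b,\qquad\|b\|_{C^{2m+2}}\le M,\qquad\|\tilde b\|_{L^\infty}\le k^{-m-1}.
\end{equation}
Let $J$ be convolution with $k^{n/2}\vartheta(k^{1/2}x)$, where now $\vartheta\in C_0^\infty(\{|x|<1\})$ is even with integral $1$. Define
\[
\mathbf Bg:=\big(g,\ -ag-2k^m\Delta(\cos(kx_1)Jg)\big).
\]
The next lemma says that the wave with data $\mathbf Bg$ has almost no low time frequencies, even when $g$ varies slowly.

\begin{lemma}\label{lem:key}
Assume \eqref{osc}. For $M$ large and $g,\varphi\in C_0^\infty$,
\[
\|S(0,\varphi)\|_{\cH}\le M^{O(1)}\|\varphi\|_{H^{-1}},\qquad\|S\mathbf Bg\|_{\cH}\le k^{-1/2}M^{O(1)}\|g\|_{L^2}.
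\]
\end{lemma}

\begin{proof}
Let $w$ be the solution with data $\hh=(h_1,h_2)$ and $V$ the solution with data $S\hh$. Repeated elliptic regularity in $\Delta\partial_t^jV=\partial_t^{j+2}V+a\partial_t^{j+1}V$ gives
\[
\|S\hh\|_{\cH}\le C\sum_{j\le s+2}\|\partial_t^jV(0)\|_{L^2}=C\sum_{j\le s+2}\Big\|\int\omega^{(j)}(t)w(t)\,dt\Big\|_{L^2}.
\]
We estimate each term by duality. Fix $j\le s+2$, and let $v$ be the solution with data $(0,\psi)$, where $\psi\in C_0^\infty$ and $\|\psi\|_{L^2}=1$. For $0\le i\le2m+4$ put $v_i:=\int\omega^{(j)}\partial_t^iv\,dt$. Integrating by parts in $t$, and using the energy estimate and the equation, we find
\begin{equation}\label{vi}
\|v_i\|_{H^1}\le M^{O(1)},\qquad\Delta v_i=v_{i+2}+av_{i+1},
\end{equation}
the latter for $i\le 2m+2$. The expression $\langle(w_t+aw)(t'),v(t-t')\rangle+\langle w(t'),v_t(t-t')\rangle$ is independent of $t'$. Comparing $t'=t$ with $t'=0$ yields
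\begin{equation}\label{dual}
\Big\langle\int\omega^{(j)}w\,dt,\psi\Big\rangle=\langle h_2+ah_1,v_0\rangle+\langle h_1,v_1\rangle .
\end{equation}
For $\hh=(0,\varphi)$ this proves the first estimate.

For $\hh=\mathbf Bg$, the right-hand side of \eqref{dual} is $\langle g,F\rangle$ with $F:=v_1-2k^mJ(\cos(kx_1)\Delta v_0)$. Insert \eqref{vi} and \eqref{osc}, and use $2\cos^2\theta=1+\cos2\theta$. This gives
\begin{equation}\label{F}
F=(I-J)v_1-J\big(\cos(2kx_1)v_1\big)-2k^mJ\big(\cos(kx_1)(v_2+bv_1+\tilde bv_1)\big).
\end{equation}
On the Fourier side one sees that, for $\sigma\ge0$ and $k'\in\{k,2k\}$,
\begin{equation}\label{J}
\|(I-J)\xi\|_{L^2}\le Ck^{-1/2}\|\xi\|_{H^1},\qquad\|J(\cos(k'x_1)\xi)\|_{L^2}\le C_\sigma k^{-\sigma/2}\|\xi\|_{H^\sigma}.
\end{equation}
So the first two terms of \eqref{F} are at most $k^{-1/2}M^{O(1)}$ in $L^2$, and the term containing $\tilde b$ is at most $k^{-1}M^{O(1)}$.

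For the remaining term we claim that, whenever $0\le l\le m+1$ and $i+2l\le2m+4$,
\[
v_i=v_i'+v_i'',\qquad\|v_i'\|_{H^{2l}}\le M^{O(1)},\qquad\|v_i''\|_{H^2}\le k^{-m}M^{O(1)}.
\]
For $l=0$ take $v_i''=0$. To pass from $l$ to $l+1$, write \eqref{vi} as
\[
v_i=(1-\Delta)^{-1}(v_i-v_{i+2}-bv_{i+1})-(1-\Delta)^{-1}\big((a-b)v_{i+1}\big).
\]
Insert the decompositions of level $l$ in the first term, and use $\|a-b\|_{L^\infty}\le2k^{-m}$ in the second. This proves the claim. We apply it with $l=m+1$ and $i=1,2$. By \eqref{J} with $\sigma=2m+2$ and $\sigma=2$,
\[
k^m\|J(\cos(kx_1)(v_2+bv_1))\|_{L^2}\le k^m\big(k^{-m-1}+k^{-1}k^{-m}\big)M^{O(1)}\le k^{-1}M^{O(1)} .
\]
Hence $\|F\|_{L^2}\le k^{-1/2}M^{O(1)}$.
\end{proof}

The exponent in Lemma \ref{lem:key} does not depend on $k$. We can therefore fix $p=p(s,m)\ge4$ such that, for $k=M^p$ and $M$ large,
\begin{equation}\label{contr}
\|S\mathbf Bg\|_{\cH}\le e^{-1}\|g\|_{H^{s+1}} .
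\end{equation}

\begin{proposition}\label{prop:block}
There is $\nu=\nu(s,m)$ such that the following holds for $M$ large. Assume \eqref{osc} with $k=M^p$. Let $g,\varphi\in C_0^\infty$ be supported in $Z_\sigma$, with $[g]_{H^{s+1}}+[\varphi]_{H^s}\le e^M$, and put
\[
\delta:=M^\nu\big(\|g\|_{H^{s+1}}+\|\varphi\|_{H^{-1}}\big).
\]
Then there are smooth Cauchy data $\dd$ supported in $Z_{\sigma+\epsilon}$ such that
\begin{gather*}
\|\dd-(0,\varphi)\|_{\cH}\le\delta,\qquad\|\Pi_1\dd-g\|_{H^{s+1}}\le e^{-M}\delta,\qquad[\dd]_{\cH}\le M^{\nu M},\\
\|e^{t\PP}\dd\|_{\cH(|x_n|>\sigma+2\epsilon)}\le e^{-M}\qquad\text{for }0\le t\le T .
\end{gather*}
\end{proposition}

\begin{proof}
Put $R:=\Pi_1S\mathbf B$ and $\tilde g:=g+\Pi_1S(0,\varphi)$, and define
\[
\hh:=(0,\varphi)+\mathbf B\sum_{i=0}^{M-1}R^i\tilde g,\qquad\dd:=(I-S)\hh .
\]
Since $\Pi_1(I-S)\mathbf B=I-R$, we have $\Pi_1\dd=g-R^M\tilde g$. The operators $S$ and $\mathbf B:H^{s+1}\to\cH$ have norm $M^{O(1)}$, and $R$ has norm at most $e^{-1}$ on $H^{s+1}$ by \eqref{contr}. Together with the first estimate of Lemma \ref{lem:key}, this gives the first two bounds.

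In the norms $[\cdot]$, both $S$ and $\mathbf B$ are still bounded by $M^{O(1)}$. Hence $[\hh]_{\cH}+[\dd]_{\cH}\le M^{O(M)}$. The supports grow in total by at most $(M+1)(M^{-8}+k^{-1/2})\le\epsilon$. The last bound follows from \eqref{conf}, because $e^{-M^2}M^{O(M)}\le e^{-M}$.
\end{proof}

\subsection{The cascade (Proof of Theorem \ref{thm:sharp})}

Since $N(T)$ is nonincreasing, it is enough to consider countably many pairs $(N,T)$ with $T>L$ and $(2^N-1)(T-L)<\beta$. Fix one of them, and note that $T<2L$. Let $\mathcal F_i$ be the set of $a\in\mathcal A$ for which \eqref{stab} holds with $s=2i$, $C=i$ and $\alpha=1/i$. It is closed, because $\Lambda_af$ depends continuously on $a$ for fixed $f$. Every $a$ with $N(T)\le N$ belongs to some $\mathcal F_i$. By Baire's theorem it suffices to show that $\mathcal F_i$ has empty interior. So let $a_*\in\mathcal A$, $s=2i$ and $m\ge s$. We shall find elements of $\mathcal A\setminus\mathcal F_i$ arbitrarily close to $a_*$ in $C^{m-1}$.

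\medskip\noindent\emph{Step 1: the layers.} Set $L':=L-\epsilon$ and
\[
\beta_0:=\epsilon,\qquad t_j:=T-L'+\beta_j+3\epsilon,\qquad\beta_{j+1}:=\beta_j+3\epsilon+t_j .
\]
As $\epsilon\to0$ we have $\beta_j\to(2^j-1)(T-L)$. Fix $\epsilon$ so that $\beta_N+3\epsilon<\beta$. Then $\beta_N+2\epsilon<L'$, and $0<t_j<T$ for $j<N$. The compact set
\[
Q:=\{|x'|\le2L'+T,\ |x_n|\le L'\}
\]
is contained in $\mathcal Z$.

\medskip\noindent\emph{Step 2: the damping.} By mollification choose a compactly supported Gevrey-$2$ function $b_0\ge0$, as close to $a_*$ in $C^{m-1}$ as we wish. For a large integer $M_0$ put
\[
M_{j+1}:=\big\lceil e^{\sqrt{M_j}}\,\big\rceil,\qquad k_j:=M_j^p,\qquad a:=b_0+\sum_{j=0}^Nk_j^{-m}\big(1+\cos(k_jx_1)\big).
\]
From now on constants are independent of $M_0$, and limits refer to $M_0\to\infty$. The sum does not depend on $x_n$, is bounded in $C^m$, and tends to $0$ in $C^{m-1}$. In particular $[a]_{C^s}\le A_0$. For each $j$, condition \eqref{osc} holds with $(M,k)=(M_j,k_j)$ if we collect in $\tilde b$ the terms of index larger than $j$. The reason is that $M_{j+1}$ eventually exceeds any fixed power of $M_j$.

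\medskip\noindent\emph{Step 3: the source.} Let $\varphi:=\varphi_0(x)\cos(M_0^{\nu+1}x_1)$, where $\varphi_0\ne0$ is a Gevrey-$2$ function supported in $Z_{\beta_0}$. Then
\[
\|\varphi\|_{L^2}\ge1/C,\qquad[\varphi]_{H^s}\le M_0^{O(1)},\qquad M_0^\nu\|\varphi\|_{H^{-1}}\to0 .
\]
Put $g_0:=0$. For $j=0,\dots,N$, let $\dd_j$ be given by Proposition \ref{prop:block} with $M=M_j$ and $\sigma=\beta_j$. We apply it to the pair $(g_0,\varphi)$ if $j=0$ and to $(g_j,0)$ if $j\ge1$, and call $\delta_j$ the corresponding value of $\delta$. For $j<N$ we define
\[
\mathbf s_j:=e^{-t_j\PP}\chi_j\,e^{t_j\PP}\dd_j,\qquad g_{j+1}:=g_j-\Pi_1\mathbf s_j ,
\]
where $\chi_j(x_n)$ is Gevrey-$2$, equal to $1$ for $|x_n|\le\beta_j+2\epsilon$ and to $0$ for $|x_n|\ge\beta_j+3\epsilon$.

We check by induction that the proposition applies and that $\delta_j\to0$. This is true for $j=0$. Assume it for some $j<N$. By finite speed of propagation,
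\begin{equation}\label{supp}
\supp e^{t\PP}\mathbf s_j\subset\big\{|x_n|\le\beta_j+3\epsilon+|t-t_j|,\ \ |x'|\le2\beta_j+2\epsilon+t_j+|t-t_j|\big\}.
\end{equation}
Taking $t=0$ shows that $\mathbf s_j$, and hence $g_{j+1}$, is supported in $Z_{\beta_{j+1}}$. The last bound of Proposition \ref{prop:block} gives $\|\mathbf s_j-\dd_j\|_{\cH}\le Ce^{-M_j}$. Therefore
\[
\|g_{j+1}\|_{H^{s+1}}\le Ce^{-M_j},\qquad[g_{j+1}]_{H^{s+1}}\le e^{M_j}+CM_j^{\nu M_j}\le e^{M_{j+1}} .
\]
It follows that $\delta_{j+1}\le C\exp(\nu\sqrt{M_j}-M_j)\to0$, which completes the induction.

Now let
\[
\mathbf D:=\mathbf s_0+\dots+\mathbf s_{N-1}+\dd_N,\qquad f:=\Pi_2\mathbf D .
\]
The function $f$ is smooth and supported in $Z_{\beta_N+\epsilon}\subset\Omega_0\cap Q$, and $\|f-\varphi\|_{H^s}\to0$. Hence, for some $\nu'$ independent of $M_0$,
\begin{equation}\label{size}
\|f\|_{L^2}\ge1/C,\qquad\|f\|_{H^s}\le M_0^{\nu'} .
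\end{equation}
The first component $\Pi_1\mathbf D=\Pi_1\dd_N-g_N$ has norm at most $e^{-M_N}$ in $H^{s+1}$. The times $t_j$ were chosen so that $\beta_j+3\epsilon+T-t_j=L'$. By \eqref{supp}, the waves $e^{t\PP}\mathbf s_j$ thus vanish outside $Q$ for $0\le t\le T$. The wave $e^{t\PP}\dd_N$ vanishes for $|x'|>2L'+T$ and has norm at most $e^{-M_N}$ in $|x_n|>L'$. We conclude that
\begin{equation}\label{leak}
\|e^{t\PP}(0,f)\|_{\cH(\RR^n\setminus Q)}\le Ce^{-M_N},\qquad0\le t\le T .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Choose $\chi\in C_0^\infty(\mathcal Z)$ with $0\le\chi\le1$ and $\chi=1$ near $Q$. The damping
\[
a^\sharp:=(1-\chi)a_*+\chi a
\]
belongs to $\mathcal A$ and is as close to $a_*$ in $C^{m-1}$ as we wish. Let $u(t):=\Pi_2e^{t\PP}(0,f)$. The function $\chi u$ has Cauchy data $(f,-a^\sharp f)$ and vanishes near $\partial\Omega$. It satisfies
\[
\square_{a^\sharp}(\chi u)=-[\Delta,\chi]u+\chi(a^\sharp-a)u_t .
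\]
The right-hand side vanishes near $Q$, so by \eqref{leak} and the equation it is $O(e^{-M_N})$ in $L^2$. We compare $\chi u$ with the solution of \eqref{PAT} for the damping $a^\sharp$. In each of the three settings, the energy estimate and the trace theorem give
\[
\|\Lambda_{a^\sharp}f\|\le Ce^{-M_N}.
\]
Since $\ell_1(\sqrt{M_{j+1}}/C)\ge\sqrt{M_j}/C'$, we get $\ell_N(1/\|\Lambda_{a^\sharp}f\|)\ge\sqrt{M_1}/C$. If $a^\sharp$ belonged to $\mathcal F_i$, then \eqref{stab} applied to $M_0^{-\nu'}f$, together with \eqref{size}, would give
\[
M_0^{-\nu'}\le CM_1^{-1/(2i)}\le C\exp\big(-\sqrt{M_0}/(2i)\big).
\]
This is false for large $M_0$. Hence $a^\sharp\notin\mathcal F_i$, and the theorem is proved. \qed

\end{document}
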